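\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs}
\usepackage[round]{natbib}
\usepackage[inline,shortlabels]{enumitem}
\setlist[enumerate,1]{label=(\roman*)}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{asmp}{Assumption}
\newtheorem{rem}{Remark}

\title{An Elementary Proof of the Phase Transition\\ to Housing Bubbles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Hirano and Toda show that in a growing overlapping generations economy with endogenous rents, housing bubbles are first impossible, then possible, and finally necessary as the young become richer relative to the old. I give a short proof of this result and of the accompanying statements on rent growth, asymptotics, and uniqueness. The proof studies one scalar equation by calculus and compactness, and uses neither the stable manifold theorem nor the Bubble Necessity Theorem. It also removes a genericity condition, covers the two critical income ratios, and shows that the fundamental equilibrium is unique without assuming that it converges.
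\end{abstract}

\section{Introduction}

Rational bubbles are hard to sustain on assets that pay dividends \citep{SW}. Housing adds a complication: its dividend, the rent, is a market price that responds to the same income growth that drives the price of the house. \citet{HT}, henceforth HT, overcome both obstacles in an overlapping generations (OLG) model. Their main result is a two-stage phase transition. Let $G>1$ be the growth rate of the economy, $1/\gamma>1$ the elasticity of substitution between consumption and housing, and $R$ the autarky interest rate. Then rents grow at rate $G^\gamma$, bubbles become possible when $R$ falls below $G$, and they become necessary when $R$ falls below $G^\gamma$.

Although the model is small, the proof in HT draws on a good deal of machinery. It obtains rent growth indirectly, from a criterion for bubbles. It imports necessity from a general theorem about another economy. It constructs equilibria by applying the local stable manifold theorem to two different planar systems, and one of these constructions works only for generic parameters. This paper asks
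\begin{enumerate*}
\item whether the result can be read directly from the equilibrium equation, and
\item whether the exceptional parameters are really exceptional.
\end{enumerate*}
The answers are yes and no, and they come from two observations.

First, the equilibrium equation keeps the share of income that the young spend on housing away from one, at each date separately. All equilibria therefore stay in one compact set. On that set the rent is comparable to $G^{\gamma t}$, and the excess of the interest rate over $R$ is comparable to the housing share. The necessity and the impossibility of bubbles each follow from these estimates in a few lines.

Second, today's housing share is a smooth scalar function of tomorrow's. If we place geometrically shrinking intervals around a steady state, this function either maps each interval into the preceding one or stretches it across the preceding one. In both cases some equilibrium passes through all the intervals. The rate of shrinking is ours to choose, so the borderline between the two cases can be avoided. One lemma then yields both the fundamental and the bubbly equilibrium.

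The results below contain HT's theorems on long-run rent growth, on the (non)existence of fundamental equilibria, and on the existence of bubbly long-run equilibria, as well as their uniqueness proposition (Theorems 2--4 and Proposition 3.1 there), under the same assumptions. No result from HT or from the literature on bubbles is used without proof.

\subsection{Related literature}

The model, the thresholds, and the asymptotic formulas are due to HT.\footnote{All comparisons refer to the arXiv text entitled ``Housing Bubbles with Phase Transitions''. I have not examined the proofs in the retitled revision \citep{HT26}.} The three regimes go back to \citet{Tirole}, and the first example in which bubbles are necessary to \citet{Wilson}. The test for bubbles in \S\ref{subsec:eq} is one half of a criterion of \citet[Proposition 7]{Montrucchio}.

The closest arguments concern exogenous dividends. \citet{HTJPE} prove the Bubble Necessity Theorem by showing that a negligible asset price would make the present value of dividends infinite. \citet[Theorem 2]{BLP} generalize it, including to some boundary cases, by showing that a small asset demand stays small. My proof of necessity uses this mechanism, and I claim no novelty for it. What is new there is the estimate in Theorem \ref{thm:bounds}, which makes it apply at once to endogenous rents and to the case $R=G^\gamma$. Bounding the fundamental value by discounting at the autarky rate also appears in \citet[Proposition 1]{BLP} and \citet{PT}. Those two papers further describe the long-run behavior of all equilibria, but under conditions that make saving increase with the interest rate. HT impose no such condition, and their dynamics need not be monotone.

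The ingredients of Lemma \ref{lem:conv} are classical. Geometric weights are standard in invariant manifold theory \citep[e.g.,][]{Irwin}, chains of covering intervals in one-dimensional dynamics \citep{LY}, and limits of truncated economies in OLG existence proofs \citep{BS,Wilson}.

\section{Model}

\subsection{Primitives}

At each date $t=0,1,\dotsc$ a generation is born and lives for two periods. The young and the old receive $e_t^y>0$ and $e_t^o>0$ units of a perishable good. One unit of housing, initially held by the old, yields one unit of housing service per period. Given the housing price $P_t\ge0$ and the rent $r_t\ge0$, generation $t$ chooses consumption, housing service $h_t$, and housing stock $x_t$ to maximize $U(c_t^y,c_{t+1}^o,h_t)$ subject to
\[
c_t^y+P_tx_t+r_th_t\le e_t^y,\qquad c_{t+1}^o\le e_{t+1}^o+(P_{t+1}+r_{t+1})x_t.
\]
In an \emph{equilibrium}, consumption is positive, agents optimize, $h_t=x_t=1$, and the goods market clears. HT's assumptions, which follow, are in force throughout.

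\begin{asmp}[Endowments]
From some date $T$ on, $e_t^y=e_1G^t$ and $e_t^o=e_2G^t$, where $G>1$ and $e_1,e_2>0$. Write $w\coloneqq e_2/e_1$.
\end{asmp}

\begin{asmp}[Utility]
$U(y,z,h)=\bigl(c(y,z)^{1-\gamma}+mh^{1-\gamma}\bigr)/(1-\gamma)$ with $m>0$ and $0<\gamma<1$.
\end{asmp}

\begin{asmp}[Composite consumption]
The function $c:\mathbb{R}_{++}^2\to(0,\infty)$ is $C^2$ and homogeneous of degree 1, with $c_y,c_z>0$, $c_{yy},c_{zz}<0$, and $c_y(0,z)=c_z(y,0)=\infty$.
\end{asmp}

Since $c_y$ and $c_z$ are homogeneous of degree 0, we have $c_{yz}=-(y/z)c_{yy}=-(z/y)c_{zz}>0$. The Hessian of $c$ thus has negative diagonal and zero determinant, so $c$ and $U$ are concave. Moreover,
\[
\frac{c_y}{c_z}(y,z)=\frac{c_y(y/z,1)}{c_z(1,z/y)}\eqqcolon\mu(z/y),
\]
where $\mu'>0$ and $\mu$ has range $(0,\infty)$. The \emph{autarky interest rate} $R$ and the thresholds $0<w_f^*<w_b^*$ are therefore uniquely defined by
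\begin{equation}\label{eq:thresholds}
R=\mu(Gw),\qquad \mu(Gw_f^*)=G^\gamma,\qquad \mu(Gw_b^*)=G.
\end{equation}
Thus $w>w_f^*$ means $R>G^\gamma$, and $w<w_b^*$ means $R<G$.

\subsection{Equilibrium and housing bubble}\label{subsec:eq}

Let $S_t\coloneqq P_t+r_t$ be the housing expenditure and $R_t\coloneqq S_{t+1}/P_t$ the interest rate. By concavity, optimality is equivalent to the first-order conditions $P_t=S_{t+1}c_z/c_y$ and $r_t=mc^\gamma/c_y$. Hence an equilibrium amounts to a sequence with $0<S_t<e_t^y$ and
\begin{equation}\label{eq:S}
S_t=\frac{S_{t+1}c_z+mc^\gamma}{c_y}\quad\text{at }(y,z)=(e_t^y-S_t,\,e_{t+1}^o+S_{t+1}).
\end{equation}
The right-hand side is positive, decreases in $S_t$, and tends to 0 as $S_t\uparrow e_t^y$. So $S_{t+1}$ determines exactly one $S_t\in(0,e_t^y)$, and \emph{a solution defined for all large $t$ extends uniquely to an equilibrium}.

Let $q_t\coloneqq1/(R_0\dotsb R_{t-1})$, with $q_0=1$. Because $q_tS_t=q_tr_t+q_{t+1}S_{t+1}$, the sequence $q_tS_t$ decreases to some $B\ge0$, and
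\begin{equation}\label{eq:PV}
q_tP_t=B+\sum_{k>t}q_kr_k.
\end{equation}
In particular $\sum_kq_kr_k<\infty$. The equilibrium is \emph{fundamental} if the price equals the present value of rents ($B=0$) and \emph{bubbly} otherwise ($B>0$). We will use the test
\begin{equation}\label{eq:test}
\sum_tr_t/S_t<\infty\implies B>0.
\end{equation}
To prove it, take $t$ with $\sum_{k\ge t}r_k/S_k<1$. Then $q_tS_t-B=\sum_{k\ge t}q_kS_k\,(r_k/S_k)<q_tS_t$.

\subsection{Detrended equation}

Let $s_t\coloneqq S_t/e_t^y\in(0,1)$ be the housing share and $\delta\coloneqq G^{\gamma-1}\in(0,1)$. For $t\ge T$, homogeneity turns \eqref{eq:S} into
\begin{equation}\label{eq:s}
s_t=M(s_t,s_{t+1})\,s_{t+1}+\delta^t\rho(s_t,s_{t+1}),
\end{equation}
where $M(s,s')\coloneqq Gc_z/c_y$ and $\rho(s,s')\coloneqq me_1^{\gamma-1}c^\gamma/c_y$ are evaluated at $(y,z)=(1-s,G(w+s'))$. In these terms,
\begin{equation}\label{eq:prices}
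r_t=e_1G^{\gamma t}\rho(s_t,s_{t+1}),\qquad R_t=\frac{G}{M(s_t,s_{t+1})},\qquad s_{t+1}\le\frac{R_t}{G}s_t.
\end{equation}
Both $M$ and $\rho$ are positive and $C^1$ for $s<1$ and $s'>-w$, and both tend to 0 as $s\uparrow1$. The partial derivatives of $M$ are negative, $\rho$ decreases in $s$ and increases in $s'$, and $M(0,0)=G/R$.

As with \eqref{eq:S}, for $s',d\ge0$ the equation $s-M(s,s')s'-d\rho(s,s')=0$ has a unique root $s=\phi(s',d)\in[0,1)$, which is positive if $d>0$. The left-hand side has $s$-derivative at least 1, so by the implicit function theorem $\phi$ is $C^1$ on $[0,\infty)^2$, boundary included. Equation \eqref{eq:s} now reads
\begin{equation}\label{eq:phi}
s_t=\phi(s_{t+1},\delta^t).
\end{equation}
A \emph{steady state} is a number $\bar s\in[0,1)$ with $\bar s=\phi(\bar s,0)$. Zero is a steady state. A positive one must satisfy $M(\bar s,\bar s)=1$, that is, $(w+\bar s)/(1-\bar s)=w_b^*$. It therefore exists if and only if $w<w_b^*$, and it equals
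\[
s^*\coloneqq\frac{w_b^*-w}{w_b^*+1}.
\]

\section{Housing prices in the long run}

This section states the results and explains them. The proofs are in Appendix \ref{sec:proof}.

\subsection{Long-run properties of equilibria}

Everything rests on one global and one local result. The global one applies to every equilibrium, convergent or not.

\begin{thm}[Rent and interest rate]\label{thm:bounds}
There is a constant $K\ge1$ such that, in every equilibrium and for all $t\ge T$,
\begin{subequations}
\begin{gather}
G^{\gamma t}/K\le r_t\le KG^{\gamma t},\label{eq:rent}\\
R(1+s_t/K)\le R_t\le R(1+Ks_t).\label{eq:rate}
\end{gather}
\end{subequations}
In particular, $\lim_{t\to\infty}r_t^{1/t}=G^\gamma$.
\end{thm}

A young agent who spent nearly everything on housing would value the good so highly that neither the rent nor the resale value could justify the expense. Detrended consumption thus stays in a compact subset of $\mathbb{R}_{++}^2$, where marginal rates of substitution are bounded above and below.

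\begin{lem}[Convergent equilibria]\label{lem:conv}
Let $\bar s$ be a steady state, $a\coloneqq\frac{\partial\phi}{\partial s'}(\bar s,0)$, and $\theta\in(\delta,1)$.
\begin{enumerate}
\item\label{item:into} If $|a|\theta<1$, exactly one equilibrium satisfies $s_t-\bar s=O(\theta^t)$.
\item\label{item:onto} If $|a|\theta>1$ and $\bar s>0$, a continuum of equilibria satisfy $s_t-\bar s=O(\theta^t)$.
\item\label{item:uniq} If $|a|<1$, exactly one equilibrium satisfies $s_t\to\bar s$.
\end{enumerate}
\end{lem}

When deviations from $\bar s$ are measured in units of $\theta^t$, the rent term vanishes in the limit and \eqref{eq:phi} becomes multiplication by $a\theta$. We solve the equation backward if this factor is less than one in modulus, and forward if it is greater.

\subsection{(Non)existence of fundamental equilibria}

\begin{thm}[Fundamental equilibria]\label{thm:f}
A fundamental equilibrium exists if and only if $w>w_f^*$. More precisely:
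\begin{enumerate}
\item\label{item:fexist} If $w>w_f^*$, there is exactly one fundamental equilibrium. It satisfies $s_t\to0$, $R_t\to R>G^\gamma$, and
\[
(c_t^y,c_t^o)\sim(e_1G^t,e_2G^t),\qquad r_t\sim me_1^\gamma\frac{c^\gamma}{c_y}G^{\gamma t},\qquad P_t\sim\frac{G^\gamma}{R-G^\gamma}r_t,
\]
with $c$ and $c_y$ evaluated at $(1,Gw)$.
\item\label{item:fnone} If $w\le w_f^*$, every equilibrium is bubbly and $\liminf_{t\to\infty}G^{-t}P_t>0$.
\end{enumerate}
\end{thm}

When $R>G^\gamma$, the lower bound in \eqref{eq:rate} shows that the fundamental equilibria are those in which $s_t$ decays fast enough, and Lemma \ref{lem:conv} says that there is one such equilibrium. When $R\le G^\gamma$, the upper bound shows that a small housing share would decay geometrically. Rents would then be discounted essentially at rate $R$, and their present value would be infinite.

\subsection{(Non)existence of bubbly equilibria}

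\begin{thm}[Bubbly equilibria]\label{thm:b}
A bubbly equilibrium exists if and only if $w<w_b^*$. More precisely:
\begin{enumerate}
\item\label{item:bexist} If $w<w_b^*$, there is an equilibrium with $s_t\to s^*$. Every such equilibrium is bubbly and satisfies $R_t\to G$ and
\[
(c_t^y,c_t^o)\sim(1-s^*,w+s^*)e_1G^t,\qquad r_t\sim me_1^\gamma\frac{c^\gamma}{c_y}G^{\gamma t},\qquad P_t\sim s^*e_1G^t,
\]
with $c$ and $c_y$ evaluated at $(1-s^*,G(w+s^*))$.
\item\label{item:bnone} If $w\ge w_b^*$, every equilibrium is fundamental.
\end{enumerate}
\end{thm}

For existence we need not even compute the slope $a$ at $s^*$. Whatever its value, some $\theta\in(\delta,1)$ has $|a|\theta\ne1$, and Lemma \ref{lem:conv} applies.

\subsection{Uniqueness of equilibria}

The slope matters only for uniqueness. Let $\varepsilon$ be the elasticity of intertemporal substitution at the bubbly steady state, so that $1/\varepsilon=x\mu'(x)/\mu(x)$ at $x=G(w+s^*)/(1-s^*)$.

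\begin{prop}[Uniqueness]\label{prop:unique}
Let $w<w_b^*$. If
\begin{equation}\label{eq:EIS}
\varepsilon>\frac{1-w_b^*}{2}\,\frac{1-w/w_b^*}{1+w},
\end{equation}
exactly one equilibrium satisfies $s_t\to s^*$. Under the opposite strict inequality, a continuum of equilibria do.
\end{prop}

HT phrase this as the uniqueness of the ``bubbly long-run equilibrium''. As in their proof, the phrase must be understood as convergence to $s^*$: when $w_f^*<w<w_b^*$, there are also bubbly equilibria with $s_t\to0$ (Remark \ref{rem:vanish}).

\section{Phase transition and discussion}

\subsection{Two-stage phase transition}

Theorems \ref{thm:f} and \ref{thm:b} show that an equilibrium always exists, and they assign every income ratio to one of three regimes.
\begin{enumerate}
\item \emph{Fundamental regime}, $w\ge w_b^*$. The equilibrium is unique and fundamental.
\item \emph{Bubble possibility regime}, $w_f^*<w<w_b^*$. A unique fundamental equilibrium coexists with bubbly equilibria.
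\item \emph{Bubble necessity regime}, $w\le w_f^*$. All equilibria are bubbly, and the housing price is of order $G^t$.
\end{enumerate}

\subsection{Comparison with the original proof}

Table \ref{tab:compare} lists what replaces each part of HT's argument.

\begin{table}[htb]
\centering\small
\begin{tabular}{p{0.17\linewidth}p{0.40\linewidth}p{0.32\linewidth}}
\toprule
Claim & HT & This paper\\
\midrule
Rent growth & Contradiction through Montrucchio's criterion, giving a lower bound along a subsequence & One inequality, giving bounds at every date\\[3pt]
Necessity & Auxiliary economy and the Bubble Necessity Theorem & Direct from Theorem \ref{thm:bounds}\\[3pt]
Existence & Two planar systems, their Jacobians, the stable manifold theorem, and five cases & Lemma \ref{lem:conv}, applied twice to one scalar equation\\[3pt]
Uniqueness & Stable manifold theorem & Mean value theorem\\
\bottomrule
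\end{tabular}
\caption{Ingredients of the two proofs.}\label{tab:compare}
\end{table}

The comparison also explains HT's genericity condition. They iterate forward, so their eigenvalue at $s^*$ is $1/a$. They must exclude $a=0$, where the equation cannot be smoothly solved forward, and $a=-1$, where the steady state is not hyperbolic. Both values fall under Lemma \ref{lem:conv}\ref{item:into}. For the same reason, Proposition \ref{prop:unique} does not need their side condition $\varepsilon\ne(1-w/w_b^*)/(1+w)$, which is $a\ne0$.

\section{Concluding remarks}

The phase transition follows from an upper bound on the housing share and a first-order expansion of the backward dynamics. I have not revisited HT's separate results on welfare, credit, and $\gamma\ge1$. Like HT, I leave open whether the path to $s^*$ is unique when \eqref{eq:EIS} holds with equality, and I do not classify the bubbly equilibria that fail to converge. Theorem \ref{thm:bounds} applies to these as well and may be a useful starting point for studying them.

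\appendix

\section{Proofs}\label{sec:proof}

\subsection{Proof of Lemma \ref{lem:conv}}

By \S\ref{subsec:eq}, it suffices to solve \eqref{eq:phi} for large $t$. Let $f_t\coloneqq\phi(\cdot,\delta^t)$, which takes values in $(0,1)$, and let $I_t\coloneqq\{s\ge0:|s-\bar s|\le\theta^t\}$. Since $\phi$ is differentiable at $(\bar s,0)$ and $\delta^t=o(\theta^t)$,
\begin{equation}\label{eq:expand}
f_t(\bar s+\theta^{t+1}v)=\bar s+\theta^t\bigl(a\theta v+o(1)\bigr)
\end{equation}
as $t\to\infty$, uniformly over the points $\bar s+\theta^{t+1}v$ of $I_{t+1}$.

\medskip\noindent\emph{Step 1: Existence when $|a|\theta<1$.}
By \eqref{eq:expand}, there is $n\ge T$ such that $f_t(I_{t+1})\subset I_t$ for $t\ge n$. For each $N>n$, set $s_N=\bar s$ and iterate \eqref{eq:phi} backward. This gives a finite solution with $s_t\in I_t$ for $n\le t\le N$. Each $I_t$ is compact, so along a diagonal subsequence $N\to\infty$ every coordinate converges. By continuity, the limit satisfies \eqref{eq:phi} and $s_t\in I_t$ for all $t\ge n$. This proves existence in \ref{item:into}, and hence in \ref{item:uniq}.

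\medskip\noindent\emph{Step 2: Existence when $|a|\theta>1$ and $\bar s>0$.}
There is $n\ge T$ such that, for $t\ge n$, we have $I_t=[\bar s-\theta^t,\bar s+\theta^t]\subset(0,1)$ and, by \eqref{eq:expand} with $v=\pm1$, the map $f_t$ sends the endpoints of $I_{t+1}$ to opposite sides of $I_t$. By the intermediate value theorem, $f_t(I_{t+1})\supset I_t$. Starting from any $s_n\in I_n$, we can thus successively choose $s_{t+1}\in I_{t+1}$ with $f_t(s_{t+1})=s_t$. This proves \ref{item:onto}.

\medskip\noindent\emph{Step 3: Uniqueness.}
Put $\kappa=\theta$ in case \ref{item:into} and $\kappa=1$ in case \ref{item:uniq}, and choose $b$ with $|a|<b<1/\kappa$. Two equilibria with the stated property both converge to $\bar s$, and their distance $\Delta_t\coloneqq|s_t-\tilde s_t|$ is $O(\kappa^t)$. Since $\phi$ is $C^1$, the mean value theorem gives $\Delta_t\le b\Delta_{t+1}$ for all large $t$. For such $t$, we get $\Delta_t\le b^k\Delta_{t+k}\to0$ as $k\to\infty$. The equilibria thus agree for large $t$, and therefore for all $t$. \qed

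\subsection{Proof of Theorem \ref{thm:bounds}}

For $t\ge T$, equation \eqref{eq:s} and $0<s_{t+1}<1$ imply
\[
s_t\le M(s_t,0)+\rho(s_t,1).
\]
The right-hand side tends to 0 as $s_t\uparrow1$. Hence $s_t\le\hat s$ for some $\hat s<1$ that depends neither on $t$ nor on the equilibrium.

On the square $[0,\hat s]^2$, the functions $\rho$ and $G/M$ and the two partial derivatives of $G/M$ are continuous and positive, so they lie between two positive constants. By \eqref{eq:prices}, this gives \eqref{eq:rent} and shows that $s_{t+1}/s_t$ is bounded. Since $G/M(0,0)=R$, the mean value theorem shows that $(R_t-R)/(s_t+s_{t+1})$ lies between two positive constants. The same then holds for $(R_t-R)/s_t$, which is \eqref{eq:rate}. \qed

\subsection{Proof of Theorem \ref{thm:f}}

\ref{item:fexist} Here $R>G^\gamma$, so we can choose $\theta$ with $\delta<\theta<\min\{1,R/G\}$. An equilibrium is fundamental if and only if $s_t=O(\theta^t)$. Indeed, if $s_t=O(\theta^t)$, then $R_t\ge R$ gives $q_tS_t=O((G\theta/R)^t)\to0$. Conversely, if $B=0$, then \eqref{eq:PV} reads
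\begin{equation}\label{eq:series}
G^{-\gamma t}P_t=\sum_{k=1}^\infty\frac{G^{-\gamma t}r_{t+k}}{R_t\dotsb R_{t+k-1}}.
\end{equation}
By Theorem \ref{thm:bounds}, for $t\ge T$ the $k$-th term is at most $K(G^\gamma/R)^k$. Hence $S_t=O(G^{\gamma t})$ and $s_t=O(\delta^t)=O(\theta^t)$.

At the steady state $\bar s=0$ the slope is $a=M(0,0)=G/R$, so $a\theta<1$. By Lemma \ref{lem:conv}\ref{item:into}, there is exactly one fundamental equilibrium. Since $s_t\to0$, the claims on consumption, $r_t$, and $R_t$ follow from $(c_t^y,c_t^o)=(1-s_t,w+s_t)e_1G^t$ and \eqref{eq:prices}. Dominated convergence in \eqref{eq:series} then gives $P_t/r_t\to\sum_{k\ge1}(G^\gamma/R)^k=G^\gamma/(R-G^\gamma)$.

\medskip\noindent
\ref{item:fnone} Here $R\le G^\gamma<G$, so we can choose $\eta>0$ with $\lambda\coloneqq R(1+K\eta)/G<1$. By \eqref{eq:prices} and \eqref{eq:rate}, if $t\ge T$ and $s_t\le\eta$, then $s_{t+1}\le\lambda s_t$. Suppose $s_n\le\eta$ for some $n\ge T$. Then $s_t$ decays geometrically, so $\sum_ks_k<\infty$. For all $t\ge n$, Theorem \ref{thm:bounds} now gives
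\[
q_tr_t\ge\frac{q_nR^n}{K}\Bigl(\frac{G^\gamma}{R}\Bigr)^t\exp\Bigl(-K\sum_{k\ge n}s_k\Bigr).
\]
This is bounded away from 0, contradicting $\sum_tq_tr_t<\infty$. Hence $s_t>\eta$ for all $t\ge T$. By \eqref{eq:rent}, $r_t/S_t=O(\delta^t)$. The equilibrium is therefore bubbly by \eqref{eq:test}, and $\liminf G^{-t}P_t=\liminf G^{-t}S_t\ge e_1\eta$. \qed

\subsection{Proof of Theorem \ref{thm:b}}

\ref{item:bexist} Apply Lemma \ref{lem:conv} to $\bar s=s^*>0$ with any $\theta\in(\delta,1)$ such that $|a|\theta\ne1$. This yields an equilibrium with $s_t\to s^*$. In any such equilibrium $r_t/S_t=O(\delta^t)$ by \eqref{eq:rent}, so there is a bubble by \eqref{eq:test}, and $P_t\sim S_t\sim s^*e_1G^t$. The remaining claims follow from $(c_t^y,c_t^o)=(1-s_t,w+s_t)e_1G^t$, \eqref{eq:prices}, and $M(s^*,s^*)=1$.

\medskip\noindent
\ref{item:bnone} Here $R\ge G$, so for $t\ge T$, \eqref{eq:rate} gives
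\[
q_tS_t\le q_Te_1G^T\,\frac{s_t}{\prod_{k=T}^{t-1}(1+s_k/K)}.
\]
If $\sum_ks_k<\infty$, the numerator tends to 0. Otherwise the denominator tends to $\infty$. In both cases $B=0$. \qed

\subsection{Proof of Proposition \ref{prop:unique}}

We have $M(s,s')=G/\mu\bigl(G(w+s')/(1-s)\bigr)$. At $(s^*,s^*)$, therefore, $M=1$ and the partial derivatives of $M$ are $-1/(\varepsilon(1-s^*))$ and $-1/(\varepsilon(w+s^*))$. Put
\[
\alpha\coloneqq\frac{s^*}{w+s^*}=\frac{1-w/w_b^*}{1+w},\qquad\text{so that}\qquad\frac{s^*}{1-s^*}=\alpha w_b^*.
\]
Differentiating $s=M(s,s')s'$ with respect to $s'$ gives $a=1-(\alpha w_b^*a+\alpha)/\varepsilon$, that is,
\[
a=\frac{\varepsilon-\alpha}{\varepsilon+\alpha w_b^*}<1.
\]
The condition $a>-1$ reads $2\varepsilon>\alpha(1-w_b^*)$, which is \eqref{eq:EIS}, and then Lemma \ref{lem:conv}\ref{item:uniq} applies. Under the opposite strict inequality $a<-1$, and Lemma \ref{lem:conv}\ref{item:onto} applies with $\theta$ close to 1. \qed

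\begin{rem}\label{rem:vanish}
Suppose $w_f^*<w<w_b^*$, let $s_t^f=O(\delta^t)$ be the fundamental equilibrium, and take $\theta\in(R/G,1)\subset(\delta,1)$. For large $t$ we have $s_t^f<\theta^t$ and $f_t(s_{t+1}^f)=s_t^f$, while \eqref{eq:expand} at $\bar s=0$ gives $f_t(\theta^{t+1})>\theta^t$. The forward construction of Step 2, applied to the intervals $[s_t^f,\theta^t]$, yields a continuum of equilibria with $s_t\to0$. By Theorem \ref{thm:f}, all but one are bubbly. They are the counterparts of the asymptotically bubbleless equilibria of \citet{Tirole}.
\end{rem}

\end{document}
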